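# The Exact Order of the Recurrence Equations for Connection Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Koepf and Schmersau found second order recurrence equations for the connection coefficients between two classical polynomial systems whose equations have a coefficient in common. They stressed that one needs to know whether a lower order is possible.

In this article the lowest order is determined for every pair of continuous and every pair of discrete classical systems, for all admissible complex parameters. It is the same in both indices, it is at most four, and it counts the singularities of the quotient of the two weights. In the discrete case this count fails within one explicit class of Hahn systems, where we also find the true order. As a consequence we list all pairs whose connection coefficients satisfy a first order equation.

The proof turns the order into the rank of a module of rational functions, which is computed by counting poles.

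## 1 Structural Formulas for Classical Orthogonal Polynomials

Let $\sigma=ax^2+bx+c$ and $\tau=dx+e$ have complex coefficients, and put $\pi=\sigma+\tau$. With $D=d/dx$, $Tf(x)=f(x+1)$, $\Delta=T-1$ and $\nabla=1-T^{-1}$, consider

$$L=\sigma D^2+\tau D\quad\text{(continuous case)},\qquad L=\pi\Delta-\sigma\nabla\quad\text{(discrete case)}.\tag{1}$$

We call $L$ *admissible* if $d+ja\ne0$ for all $j\in\mathbb N_0$. Then $L$ has exactly one monic eigenpolynomial $P_n$ of each degree $n$.

A continuous $L$ is *elementary* if $\sigma=0$, or if $\tau$ vanishes at a double zero of $\sigma$. A discrete $L$ is *elementary* if $\sigma=0$ or $\pi=0$. The $P_n$ are then shifted powers or factorials, which are treated in § 6. All other $L$ are called *classical*. They give the Jacobi, Laguerre, Hermite, Bessel, Hahn, Meixner, Krawchouk and Charlier systems with complex parameters, and their images under the affine substitutions that preserve (1).

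Let $\mu$ be an indeterminate and $\mathbb F=\mathbb C(\mu)$. Define $L_\mu$ by keeping $\sigma$ and replacing $\tau$ by

$$\tau_\mu=\tau+\mu\sigma',\qquad\text{respectively}\qquad \tau_\mu(x)=\pi(x+\mu)-\sigma(x).$$

Over $\mathbb F$ this operator is admissible as soon as $(a,d)\neq(0,0)$. Whenever we work over $\mathbb F$, only this weaker condition is assumed. Put $d_\mu=d+2a\mu$. The monic eigenpolynomials of $L_\mu$ are denoted by $p_k$, and their eigenvalues are $\theta_k=ak(k-1)+d_\mu k$.

We use two formulas from [9, § 1]. With $\partial=D$ or $\partial=\Delta$,

$$\partial p_k=k\,p_{k-1}\big|_{\mu\to\mu+1},\qquad xp_k=p_{k+1}+b_kp_k+c_kp_{k-1}.\tag{2}$$

Here $b_k$ and $c_k$ are rational in $\mu$ and $k$. If $\xi$ is the zero of $\tau_{\mu+k-1}$, the expression for $c_k$ given there can be written in both cases as

$$c_k=-\frac{k\,(d_\mu+(k-2)a)\,\sigma(\xi)}{(d_\mu+(2k-3)a)(d_\mu+(2k-1)a)}.\tag{3}$$

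Let $u$ be the linear functional on $\mathbb F[x]$ with $u(1)=1$ and $u(p_k)=0$ for $k\ge1$. Let $\mathcal W$ be the $\mathbb F$-algebra generated by $x$ and $D$, or by $x$ and $T^{\pm1}$. It has the anti-automorphism $x^*=x$, $D^*=-D$, $T^*=T^{-1}$, and it acts on functionals by $(Yv)(f)=v(Y^*f)$.

For classical $L$ it also acts on $\mathbb F(x)\,w_\mu$. The *weight* $w_\mu$ is a symbol subject to the Pearson equation

$$D(\sigma w_\mu)=\tau_\mu w_\mu,\qquad\text{respectively}\qquad T(\sigma w_\mu)=\pi(x+\mu)\,w_\mu.\tag{4}$$

We write $w=w_0$. The following lemma is a variant of standard facts about classical functionals.

**Lemma 1** Let $L$ be classical.

(a) $u(p_ip_j)=0$ if and only if $i\neq j$. In particular $hu\ne0$ for every polynomial $h\neq0$.

(b) The functionals satisfying (4) are the constant multiples of $u$.

(c) For $Y\in\mathcal W$ one has $Yu=0$ if and only if $Yw_\mu=0$.

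*Proof:* Since $\mu$ is transcendental and $L$ is classical, $\sigma$ and $\tau_{\mu+k-1}$ have no common zero. Hence $c_k\neq0$ for $k\geq1$, and (a) follows from (2). Since $\partial$ is surjective on $\mathbb F[x]$, equation (4) for a functional $v$ is equivalent to $v\circ L_\mu=0$. This gives (b).

For (c), let $u_j$ be the functional belonging to $L_{\mu+j}$, $j\in\mathbb Z$. The functional $\sigma u_j$, respectively $\pi(x+\mu+j)u_j$, is nonzero and satisfies the Pearson equation of $u_{j+1}$. It is therefore a constant multiple of $u_{j+1}$. By (4), $Du_{j+1}$, respectively $T^{-1}u_{j+1}$, lies in $\mathbb F[x]u_j$.

In the discrete case we may multiply $Y$ on the left by a power of $T^{-1}$ so that it contains no positive power of $T$. In both cases, then, $Yu\in\mathbb F[x]u_{-j}$ for large $j$. By (a), $gYu=0$ with a polynomial $g\neq0$ implies $Yu=0$.

Now divide $Y$ by the first order operator in (4) and clear denominators. This gives polynomials $g\ne0$ and $h$ with $gYu=hu$ and $gYw_\mu=hw_\mu$. Both conditions in (c) are thus equivalent to $h=0$. □

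## 2 Connection Coefficients

Let $L$ and $\overline L$ be admissible, and either both continuous or both discrete. Bars mark the data of $\overline L$, whose monic polynomials are $Q_m$. Write

$$P_n(x)=\sum_{m=0}^nC_m(n)\,Q_m(x),$$

with $C_m(n)=0$ for $m>n$. Let $r^{(m)}$ be the least $r\ge0$ for which there are $A_0,\dots,A_r\in\mathbb C[n,m]$, not all zero, with

$$\sum_{j=0}^rA_j(n,m)\,C_{m+j}(n)=0\qquad(0\le m\le n).\tag{5}$$

Define $r^{(n)}$ in the same way, using $C_m(n+j)$. The parameters are fixed numbers, and the degrees of the $A_j$ are unrestricted. Order $0$ means that $C_m(n)=0$ for all large $n-m$. The usual non-monic standardizations do not change these orders.

Recurrence equations for connection coefficients were used by Askey and Gasper [2], and systematically by Ronveaux, Zarzo and Godoy [13]. Koepf and Schmersau [9, Theorems 2 and 3] obtained order two in each index when $\overline\sigma=\sigma$, and in the discrete case also when $\overline\pi=\pi$.

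The closest work on general pairs is that of Godoy, Ronveaux, Zarzo and Area [6], [1], who construct what they call minimal recurrence relations. Constructions aiming at low order for general orthogonal expansions are due to Lewanowicz [10], Woźny [14], and Benoit, Brisebarre and Salvy [3], among others. Petkovšek's algorithm [12] finds the first order factors of a given equation, and is used for this purpose in [9].

A construction bounds the order from above, and we claim no novelty for the existence of equations of low order. What is new, as far as we know, is the lower bound against *every* equation (5), together with the exact order at *every* parameter value.

Put $\mathbb K=\mathbb C(\mu,k)$ and $M_k(\mu)=\overline u(p_k)\in\mathbb F$. Apply $\partial^m$ to the expansion of $P_n$, and then apply $\overline u$ at $\mu=m$. By (2),

$$C_m(n)=\binom nm M_{n-m}(m).\tag{6}$$

Let $\mathcal S$ be the $\mathbb K$-vector space of sequences $(f_k)$ in $\mathbb F$, modulo those that vanish for large $k$. The shifts in $n$ and $m$ become the commuting semilinear bijections

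$$(Sf)_k(\mu)=f_{k+1}(\mu),\qquad (S'f)_k(\mu)=f_{k-1}(\mu+1).$$

For fixed $k=n-m$, equation (5) is an identity between rational functions of $m$. Finitely many exceptional $k$ can be absorbed by a factor $k(k-1)\cdots(k-k_0)$. Hence (6) gives

$$r^{(n)}=\dim_{\mathbb K}V,\quad V:=\operatorname{span}_{\mathbb K}\{S^jM:j\in\mathbb Z\},\qquad r^{(m)}=\dim_{\mathbb K}\operatorname{span}_{\mathbb K}\{S'^jM:j\in\mathbb Z\}.$$

We use these formulas to define the orders for non-admissible operators too.

Up to an additive constant, $L^*$ is again an operator $L^\dagger$ of type (1), with

$$(\sigma^\dagger,\tau^\dagger)=(\sigma,\,2\sigma'-\tau),\qquad\text{respectively}\qquad(\sigma^\dagger,\pi^\dagger)=(\pi(x-1),\,\sigma(x+1)).\tag{7}$$

One has $(a^\dagger,d^\dagger)=(a,4a-d)$, and $L^\dagger$ is classical if and only if $L$ is.

**Lemma 2** Passing from $(L,\overline L)$ to $(\overline L^\dagger,L^\dagger)$ interchanges $r^{(n)}$ and $r^{(m)}$. If $\overline L$ is classical, then $S'M\in V$ and $r^{(m)}\le r^{(n)}$. Hence $r^{(m)}=r^{(n)}$ if both operators are classical.

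*Proof:* Let $\nu$ be an indeterminate. For $\eta\in\pm\nu+\mathbb Z$, the operator $L$ has a unique formal eigenfunction $P_\eta\in x^\eta\bigl(1+x^{-1}\mathbb C(\nu)[[x^{-1}]]\bigr)$. Write $P_\nu=\sum_{k\ge0}\gamma_k(\nu)Q_{\nu-k}$. Then

$$\gamma_k(\nu)=\binom\nu kM_k(\nu-k).\tag{8}$$

Indeed, both sides are rational in $\nu$ and in the coefficients of the two operators. Their denominators are products of factors $d+a(2\nu-j)$ and $\overline d+\overline a(2\nu-j)$. By (6) they agree for admissible operators and integers $\nu\geq k$.

Let $\operatorname{res}$ denote the coefficient of $x^{-1}$. It annihilates derivatives and is invariant under $T$, so $\operatorname{res}(g\,Lf)=\operatorname{res}(f\,L^*g)$. The eigenvalues are distinct, and therefore $\operatorname{res}(Q_{\nu-i}\,Q^\dagger_{j-\nu-1})=\delta_{ij}$. Consequently

$$\gamma_k(\nu)=\operatorname{res}\bigl(P_\nu\,Q^\dagger_{k-\nu-1}\bigr)=\gamma_k^\dagger(k-\nu-1),$$

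where $\gamma^\dagger_k$ belongs to $(\overline L^\dagger,L^\dagger)$. This is the substitution $(n,m)\mapsto(-m-1,-n-1)$, which proves the first claim.

Expand $p_k$ in the eigenpolynomials of $\overline L_\mu$. By (2), the coefficients of index $0$ and $1$ are $M_k$ and $k(S'M)_k$. Computing $\overline u(xp_k)$ in two ways gives the cross rule

$$M_{k+1}+b_kM_k+c_kM_{k-1}=\overline b_0M_k+\overline c_1\,k\,(S'M)_k.$$

Since $\overline c_1\neq0$, we get $S'M\in V$, and hence $S'V\subset V$. So $r^{(m)}\le r^{(n)}$. The first claim gives the reverse inequality when $L$ is classical too. □

We denote the common value by $r$.

## 3 Reduction to Rational Functions

In this section $\overline L$ is classical. Let $\mathcal A\subset\mathcal W$ be the algebra generated by $x$ and $L_\mu$. Define an operator $\mathcal L$ on $\mathbb F(x)$ and a subspace $U$ by

$$\mathcal Lf=\frac{L_\mu^*(f\,\overline w_\mu)}{\overline w_\mu},\qquad U=\Bigl\{\frac{X^*\overline w_\mu}{\overline w_\mu}:X\in\mathcal A\Bigr\}.$$

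Thus $U$ is the smallest $\mathbb F[x]$-submodule of $\mathbb F(x)$ that contains $1$ and is stable under $\mathcal L$. Let $r^*$ be its rank as an $\mathbb F[\mathcal L]$-module. We shall see in §§ 4–6 that $r^*$ is finite.

For $X\in\mathcal A$, let $\langle X\rangle\in\mathcal S$ be the sequence $\overline u(Xp_k)$. Let $E$ be the span of all $\langle X\rangle$ over the subfield $\mathbb F(\theta)\subset\mathbb K$, where $\theta=\theta_k$.

**Lemma 3** One has $\dim_{\mathbb F(\theta)}E=r^*$ and $V=\mathbb KE$.

*Proof:* We have $\langle XL_\mu\rangle=\theta\langle X\rangle$. A sequence of finite support is annihilated by a nonzero polynomial in $\theta$. Hence $\langle X_1\rangle,\dots,\langle X_s\rangle$ are dependent over $\mathbb F(\theta)$ if and only if

$$\sum_i\rho_i(L_\mu^*)X_i^*\,\overline u=0$$

for some polynomials $\rho_i$, not all zero. By Lemma 1(c) we may replace $\overline u$ by $\overline w_\mu$. This gives the first claim.

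By (2),

$$\langle XL_\mu^ix\rangle_k=\theta_{k+1}^i\langle X\rangle_{k+1}+\theta_k^ib_k\langle X\rangle_k+\theta_{k-1}^ic_k\langle X\rangle_{k-1}.$$

Induction on the length of a word in $x$ and $L_\mu$ shows that $E\subset V$. The equations for $i=0,1,2$ form a nonsingular Vandermonde system, so $S\langle X\rangle\in\mathbb KE$. The finite-dimensional space $\mathbb KE$ is therefore stable under $S$, and then under $S^{-1}$. It contains $M=\langle1\rangle$, so it contains $V$. □

If $a=0$, then $\mathbb F(\theta)=\mathbb K$ and $r^{(n)}=r^*$. If $a\neq0$, put

$$\kappa=\kappa_k=k+\mu+\frac{d-a}{2a}.$$

Then $\theta-a\kappa^2\in\mathbb F$, so $\mathbb K=\mathbb F(\theta)\oplus\kappa\,\mathbb F(\theta)$ and $V=E+\kappa E$. In particular

$$r^*/2\le r^{(n)}\le r^*.\tag{9}$$

The remaining question is whether the sum $E+\kappa E$ is direct.

We call a discrete operator *half-integral* if $a\neq0$, the two zeros of $\sigma$ differ by an element of $\frac12+\mathbb Z$, and so do the two zeros of $\pi$.

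**Lemma 4** If $L$ is classical and not half-integral, then $r^{(n)}=r^*$.

*Proof:* We may assume $a\ne0$, and must show that $E\cap\kappa E=0$. After clearing denominators, suppose that

$$\overline u\bigl((X+\kappa_kY)p_k\bigr)=0\qquad(k\ge k_0),\tag{10}$$

where $X,Y\in\mathcal A$ have coefficients polynomial in $\mu$. We shall derive the same equation with $-\kappa_k$ in place of $\kappa_k$ by taking residues in $\mu$.

Let $z$ be a zero of $\sigma$. Put $\Phi_l=(x-z)^l$ in the continuous case and $\Phi_l=(x-z)(x-z-1)\cdots(x-z-l+1)$ in the discrete case. Then $L_\mu\Phi_l=\theta_l\Phi_l+l\,\tau_{\mu+l-1}(z)\Phi_{l-1}$, and so

$$p_k=\sum_{l=0}^k\Phi_l\prod_{i=l}^{k-1}\frac{(i+1)\,\tau_{\mu+i}(z)}{\theta_k-\theta_i}.\tag{11}$$

Fix $j\geq k_0$. For $h\ge1$ put $k=j+h$ and $\mu_h=\frac12(1-d/a-h)-j$. At $\mu=\mu_h$ we have

$$\kappa_k=-\kappa_j,\qquad\theta_k=\theta_j,\qquad\theta_k-\theta_i=a(k-i)(i-j).$$

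Hence $p_j$ is regular at $\mu_h$, and $p_k$ has at most a simple pole there. Its residue has degree at most $j$ and is an eigenfunction for $\theta_j$. It therefore equals $\rho_h\,p_j|_{\mu=\mu_h}$ for some constant $\rho_h$. By the term $l=j$ of (11), $\rho_h\neq0$ if and only if

$$G(s):=\tau_{s-d/(2a)}(z)\neq0\qquad\text{for } s=\tfrac{1-h}2,\tfrac{3-h}2,\dots,\tfrac{h-1}2.$$

In the continuous case $G$ is a nonzero polynomial of degree at most one. In the discrete case let $z=z_1,z_2$ be the zeros of $\sigma$, and $y_1,y_2$ those of $\pi$. Then $d/a=z_1+z_2-y_1-y_2$, and the zeros of $G$ are

$$\tfrac12(z_2-z_1)\pm\tfrac12(y_1-y_2).$$

If one of them were in $\mathbb Z$ and the other in $\frac12+\mathbb Z$, then $L$ would be half-integral. In both cases $G$ thus has no zero in $\mathbb Z$ or no zero in $\frac12+\mathbb Z$. So $\rho_h\ne0$ for infinitely many $h$.

Next we check that $\overline u$ contributes no pole. From $\overline u(\overline L_\mu x^l)=0$, the moment $\overline u(x^l)$ can have poles only where $\overline d+\overline a(2\mu+i)=0$ with $0\le i<l$. If $\overline a=0$, there are none. Otherwise this equation holds at $\mu_h$ only for

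$$i=k+j-1+d/a-\overline d/\overline a.$$

Let $X$ and $Y$ raise degrees by at most $J$, and take $j\ge J+1+|d/a-\overline d/\overline a|$. Then all moments of order at most $k+J$ are regular at $\mu_h$, for every $h$.

Taking the residue of (10) at $\mu_h$ shows that the rational function $\overline u\bigl((X-\kappa_jY)p_j\bigr)$ vanishes at infinitely many $\mu_h$. It is therefore zero, for all large $j$. Together with (10) this gives $\langle X\rangle=\langle Y\rangle=0$.

Thus $\dim_{\mathbb F(\theta)}V=2r^*$, that is, $\dim_{\mathbb K}V=r^*$. □

Below, $v_z(f)$ is the order of the pole of $f$ at $z$, which is negative at a zero, and $v_\infty(f)=\deg f$.

## 4 Lowest Order: Continuous Case

Let $s_z$ and $\overline s_z$ be the multiplicities of $z$ as a zero of $\sigma$ and $\overline\sigma$. Put $s_\infty=2-\deg\sigma$ and $\overline s_\infty=2-\deg\overline\sigma$. The quotient $\omega=\overline w/w$ of the weights has the logarithmic derivative

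$$\varphi=\frac{\overline\tau-\overline\sigma'}{\overline\sigma}-\frac{\tau-\sigma'}{\sigma}.$$

It is holomorphic at $z\in\mathbb C$ exactly if $\varphi$ has at most a simple pole there, with residue in $\mathbb N_0$.

**Theorem 1** For any two classical continuous systems,

$$r^{(m)}=r^{(n)}=\sum_{z\in\mathbb C\cup\{\infty\}}r_z\le4,$$

where

$$r_z=\begin{cases}\max(s_z,\overline s_z)&\text{if }s_z\ne\overline s_z,\\ 0&\text{if }s_z=\overline s_z,\ z\in\mathbb C,\ \omega\text{ is holomorphic at }z,\\ v_z(\varphi)&\text{if }s_z=\overline s_z,\ z\in\mathbb C,\ \omega\text{ is not holomorphic at }z,\\ \max(0,1+\deg\varphi)&\text{if }s_z=\overline s_z,\ z=\infty.\end{cases}$$

*Proof:* The bound $4$ follows from $r_z\le\max(s_z,\overline s_z)$. By Lemmas 2 and 4 it remains to compute $r^*$. From $L_\mu^*=D\circ(\sigma D+\sigma'-\tau_\mu)$ we get

$$\mathcal L=(D+\psi)\circ\sigma\circ(D+\varphi_\mu),\qquad\psi=\frac{\overline\tau_\mu-\overline\sigma'}{\overline\sigma},\qquad\varphi_\mu=\varphi+\mu\Bigl(\frac{\overline\sigma'}{\overline\sigma}-\frac{\sigma'}{\sigma}\Bigr).$$

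Elements of $U$ have poles only in the set $Z$ consisting of $\infty$ and the zeros of $\overline\sigma$. Put $g_z=\overline s_z-s_z+r_z$. This number vanishes outside $Z$, and $\sum g_z=\sum r_z$.

*Finite points.* Let $z\in Z$ be finite. Then $v_z(\psi)=\overline s_z$, and the residue of $\psi$ is transcendental if the pole is simple. So $D+\psi$ raises $v_z$ by exactly $\overline s_z$.

If $s_z\ne\overline s_z$, then $v_z(\varphi_\mu)=r_z$, again with transcendental residue if the pole is simple. If $s_z=\overline s_z$, then $\varphi_\mu$ and $\varphi$ have the same principal part at $z$. Two cases arise.

- Suppose $s_z=\overline s_z$ and $\omega$ is holomorphic at $z$, with a zero of order $l\ge0$. Then $D+\varphi_\mu$, and hence $\mathcal L$, preserves the condition $v_z\le l$. So $v_z$ is bounded on $U$, and $g_z=0$.
- Otherwise $g_z\geq1$ and $v_z(\mathcal Lf)\le v_z(f)+g_z$, with equality if $v_z(f)\ge0$. Then $v_z(\mathcal L^N1)=Ng_z$. Since $U$ is an $\mathbb F[x]$-module containing $1$, it contains all powers $(x-z)^{-h}$.

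*Infinity.* The three factors of $\mathcal L$ raise the degree by at most $\overline s_\infty-1$, $2-s_\infty$ and $r_\infty-1$, with equality for large degree. Their sum is $g_\infty\ge0$.

*Upper bound.* For any finite set of $f\in U$, the functions $\mathcal L^jf$ with $j\le N$ lie in a space of dimension $N\sum g_z+O(1)$. Independence of $s$ elements over $\mathbb F[\mathcal L]$ would require dimension $s(N+1)$. Hence $r^*\le\sum g_z$.

*Lower bound.* Take a large integer $H$. Attach to each $z\in Z$ the test functions $(x-z)^{-H-i}$, or $x^{H+i}$ if $z=\infty$, where $0\le i<g_z$. They lie in $U$.

Suppose $\sum_f\rho_f(\mathcal L)f=0$ is a nontrivial relation between them. Let $N$ be the largest degree of a $\rho_f$, attained for a function attached to $z$. The terms $\mathcal L^Nf$ with $f$ attached to $z$ have the pairwise different orders $v_z=H+i+Ng_z$. All other terms have $v_z<H+Ng_z$. This is a contradiction, so $r^*\geq\sum g_z$. □

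Note that $r=4$ whenever $\sigma$ and $\overline\sigma$ have no common zero in $\mathbb C\cup\{\infty\}$, whatever the other parameters are. Below, $\chi(\cdot)$ is $1$ or $0$ according as the statement holds or not.

**Corollary 1** If $\overline\sigma$ is not a constant multiple of $\sigma$, then $r\ge2$. All other pairs are, up to an affine change of variable and standardization, the following:

| $P_n$ | $Q_m$ | $r$ |
|---|---|---|
| $P_n^{(\alpha,\beta)}(x)$ | $P_m^{(\gamma,\delta)}(x)$ | $\chi(\gamma-\alpha\notin\mathbb N_0)+\chi(\delta-\beta\notin\mathbb N_0)$ |
| $L_n^{(\alpha)}(\lambda x)$ | $L_m^{(\beta)}(x)$ | $\chi(\beta-\alpha\notin\mathbb N_0)+\chi(\lambda\neq1)$ |
| $B_n^{(\alpha)}(\lambda x)$ | $B_m^{(\beta)}(x)$ | $2$ if $\lambda\ne1$, otherwise $\chi(\beta-\alpha\notin\mathbb N_0)$ |
| $H_n(\lambda x+\eta)$ | $H_m(x)$ | $2$ if $\lambda^2\ne1$, otherwise $\chi(\eta\ne0)$ |

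*Proof:* If $s_z\neq\overline s_z$ at one point, this happens at two points at least, and each contributes to $r$. For the table use the weights $(1-x)^\alpha(1+x)^\beta$, $x^\alpha e^{-x}$, $x^\alpha e^{-2/x}$ and $e^{-x^2}$. □

Thus the equations of [9, Theorem 2] have lowest order exactly when the table gives $2$.

## 5 Lowest Order: Discrete Case

Here

$$\frac{\omega(x+1)}{\omega(x)}=\frac{\sigma(x+1)\,\overline\pi(x)}{\overline\sigma(x+1)\,\pi(x)}.$$

Counting zeros with multiplicity, we define four numbers.

- $\iota_\sigma$ is the largest number of disjoint pairs $(z,\overline z)$ of zeros of $\sigma$ and $\overline\sigma$ with $\overline z-z\in\mathbb N_0$.
- $\iota_\pi$ is the largest number of disjoint pairs $(y,\overline y)$ of zeros of $\pi$ and $\overline\pi$ with $y-\overline y\in\mathbb N_0$.
- $\varrho=\max(\deg\sigma\overline\pi,\ \deg\overline\sigma\pi)$.
- $\varepsilon=1$ if $\sigma\overline\pi/(\overline\sigma\pi)\to1$ as $x\to\infty$, and $\varepsilon=0$ otherwise.

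**Theorem 2** For any two classical discrete systems one has $r^{(m)}=r^{(n)}=r$, where $r$ is as follows.

(a) If the systems are not both half-integral, then

$$r=\varrho+1-\varepsilon-\iota_\sigma-\iota_\pi.$$

This equals $4-\iota_\sigma-\iota_\pi$ unless $a=\overline a=0$.

(b) If both are half-integral, then

$$r=\chi(\iota_\sigma<2)+\chi(\iota_\pi<2).$$

*Proof of (a):* We first show that for all classical pairs

$$r^*=\varrho+1-\varepsilon-\iota_\sigma-\iota_\pi.\tag{12}$$

The operator is

$$\mathcal L=\frac{\sigma(x+1)\,\overline\pi(x+\mu)}{\overline\sigma(x+1)}\,T+\frac{\pi(x+\mu-1)\,\overline\sigma(x)}{\overline\pi(x+\mu-1)}\,T^{-1}-\pi(x+\mu)-\sigma(x).\tag{13}$$

Finite poles of elements of $U$ lie in those cosets of $\mathbb Z$ that contain a zero of $\overline\sigma(x)$ or of $\overline\pi(x+\mu)$. No coset is of both kinds.

*Finite points.* Let $\Lambda\subset\mathbb C$ be a coset of the first kind. The polynomials $\pi(x+\mu)$ and $\overline\pi(x+\mu)$ have no zeros in it. Define $H:\Lambda\to\mathbb N_0$ by $H(z)=0$ far to the right and

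$$H(z-1)=\max\bigl(0,\ H(z)+\overline s_z-s_z\bigr).$$

By (13) and $H(z-1)-\overline s_z\le H(z)$, the conditions $v_z\le H(z)$ for all $z\in\Lambda$ are preserved by $\mathcal L$. They therefore hold on $U$.

Conversely, if $H(z-1)>0$, then $\mathcal L(x-z)^{-H(z)}$ has a pole of exact order $H(z-1)$ at $z-1$. Induction from the right shows that $(x-z)^{-i}\in U$ for $0\le i\le H(z)$.

To the left of all zeros of $\sigma\overline\sigma$ in $\Lambda$, the function $H$ has a constant value $g_\Lambda$. The recursion scans $\Lambda$ from right to left and pairs each zero of $\sigma$ with a waiting zero of $\overline\sigma$, if there is one. This gives a largest pairing, so

$$\sum_\Lambda g_\Lambda=\deg\overline\sigma-\iota_\sigma.$$

Left of these zeros, each application of $\mathcal L$ moves the leftmost pole one step to the left and preserves its order.

The substitution $x\mapsto-x-\mu$ in (13) interchanges the roles of $\sigma$ and $\pi$. So the same holds for cosets of the second kind, with poles moving to the right and $\sum g_\Lambda=\deg\overline\pi-\iota_\pi$.

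*Infinity.* We have

$$\mathcal L=\Bigl(1-\frac{\overline\sigma(x)}{\overline\pi(x+\mu-1)}T^{-1}\Bigr)\circ\pi(x+\mu)\circ\Bigl(\frac{\sigma(x+1)\,\overline\pi(x+\mu)}{\overline\sigma(x+1)\,\pi(x+\mu)}T-1\Bigr).$$

For rational $R$, an operator $RT^{\pm1}-1$ raises the degree by at most $-1$ if $R(\infty)=1$, and by at most $\max(0,\deg R)$ otherwise. Equality holds for large degree. The three factors therefore contribute

$$1-\deg\overline\pi,\qquad\deg\pi,\qquad\varrho-\deg\overline\sigma-\deg\pi-\varepsilon.$$

Their sum is $g_\infty=\varrho+1-\varepsilon-\deg\overline\sigma-\deg\overline\pi$. It is zero if $\overline a\ne0$. It is nonnegative if $\overline a=0$, because then $\varrho\ge\deg\overline\sigma+\deg\overline\pi$.

*Counting.* The sum $g$ of $g_\infty$ and all $g_\Lambda$ is the right side of (12). For finitely many $f\in U$, the $\mathcal L^jf$ with $j\le N$ lie in a space of dimension $gN+O(1)$. So $r^*\le g$.

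For the lower bound use the test functions at infinity from Theorem 1. For each $\Lambda$ add the functions $(x-z_\Lambda)^{-i}$, $1\le i\le g_\Lambda$, with $z_\Lambda\in\Lambda$ far out in the direction in which the poles move.

Consider a nontrivial relation of largest degree $N$. If $N$ is attained at infinity, the earlier argument applies. If it is attained at $\Lambda$, look at the point $N$ steps beyond $z_\Lambda$. Only the terms $\mathcal L^N(x-z_\Lambda)^{-i}$ have a pole there, and its order is exactly $i$. This is impossible, and (12) follows.

If $L$ is not half-integral, Lemmas 2 and 4 now give (a). If $\overline L$ is not half-integral, apply this to $(\overline L^\dagger,L^\dagger)$. By (7), this pair has the same $\varrho$ and $\varepsilon$, while $\iota_\sigma$ and $\iota_\pi$ are interchanged. □

*Proof of (b):* Normalize $a=\overline a=1$, so that $L$ is given by the zeros $(z_1,z_2;y_1,y_2)$ of $\sigma$ and $\pi$.

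To *raise* a zero means to replace $z_i$ by $z_i+1$, or $y_i$ by $y_i-1$. By Lemma 1(b), this multiplies $u$ by a constant times $\ell=x-z_i$, respectively $\ell=x+\mu-y_i$. Orthogonality gives the familiar Christoffel and Geronimus relations for the raised polynomials $p_k^+$:

$$p_k=p_k^++\beta_kp_{k-1}^+,\qquad\ell\,p_k^+=p_{k+1}+\widetilde\beta_kp_k.\tag{14}$$

Here $\beta_k\neq0$ for $k\geq1$, since $\beta_k\,u(\ell(p_{k-1}^+)^2)=u(p_k^2)$.

The coefficient of $x^{k-1}$ in $p_k$ is

$$\frac{k\,\tau_\mu(0)+\binom k2(d_\mu+2b)}{d_\mu+2k-2}=\frac k4\,(2\mu-z_1-z_2-y_1-y_2)+O(1).$$

So $\beta_k,\widetilde\beta_k\in\mathbb K$. Moreover $\beta_k\sim k/4$ if a $z_i$ is raised, and $\beta_k\sim-k/4$ if a $y_i$ is raised.

By (2) and (14), the space $V$ is replaced by a subspace under each of the following moves:

1. raising a zero of $\overline L$;
2. lowering a zero of $L$;
3. raising a common zero in both operators.

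*Upper bound.* By these moves our pair can be reached from a pair $(L^0,\overline L^0)$ in which both operators have zeros of the form $(z,z+\frac12;\,y,y-\frac12)$.

If $\iota_\sigma=2$, we start with $\sigma^0=\overline\sigma^0$ having zeros far to the left, and use move 3 followed by move 1. If $\iota_\sigma<2$, we start with the zeros of $\sigma^0$ far to the right and those of $\overline\sigma^0$ far to the left, and use moves 2 and 1. We treat $\pi$ in the same way, with directions reversed.

Now

$$L^0=K^2-(z-y)^2,\qquad K=(x-y)T^{1/2}-(x-z)T^{-1/2}.$$

This is the known reduction of continuous Hahn to Meixner–Pollaczek polynomials (compare [11, § 18.21]). In the variable $\xi=2x$, the operator $2(K-z+y)$ is of type (1), with $\sigma=2z-\xi$ and $\pi=\xi-2y$.

The operators $L^0$ and $K$ have the same formal eigenfunctions. So by (8), the pair $(L^0,\overline L^0)$ has the same order as the resulting pair in $\xi$, the coefficients differing only by the factor $2^{-k}$. Part (a) applies to that pair with $\varrho=2$ and $\varepsilon=1$, and gives

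$$r\le2-\chi(\iota_\sigma=2)-\chi(\iota_\pi=2).$$

*Lower bound.* By (9) and (12), $r\ge\frac12(4-\iota_\sigma-\iota_\pi)$. Since $r$ is an integer, this matches the upper bound except when $\iota_\sigma=\iota_\pi=1$.

In that case number the zeros so that $\overline z_1-z_1$ and $y_1-\overline y_1$ lie in $\mathbb N_0$. By half-integrality, $z_2-\overline z_2$ and $\overline y_2-y_2$ are integers. They are positive because $\iota_\sigma=\iota_\pi=1$.

Let $\widehat u$ be the functional of the operator with zeros $(z_1,\overline z_2;y_1,\overline y_2)$. Then $\overline u=f\widehat u$ and $u=g\widehat u$ with polynomials $f$ and $g$. These are coprime, since their zeros lie in different cosets of $\mathbb Z$. Hence every polynomial multiple of $\widehat u$ has the form $h_1\overline u+h_2u$. Its values on the $p_k$ form an element of $V$, because $u(h_2p_k)=0$ for large $k$.

This applies to the functionals $u'$ and $u''$ obtained from $L$ by lowering $z_2$ and $y_2$, respectively. By (14), the sequences $u'(p_k)$ and $u''(p_k)$ never vanish, and their term ratios are asymptotic to $-k/4$ and $k/4$. Their quotient thus has term ratio tending to $-1$, so it is not rational in $k$. Hence $r\ge2$. □

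Note that part (b) is a true exception to the count in (a). Take

$$\sigma=\overline\sigma=x(x-\tfrac12),\qquad\pi=(x+\gamma)(x+\gamma+\tfrac12),\qquad\overline\pi=(x+\delta)(x+\delta+\tfrac12),$$

with $\gamma,\delta>0$ and $2(\gamma-\delta)\notin\mathbb Z$. The count in (a) gives $2$. But the operator $K$ and the Meixner connection formula [9, Corollary 4] give

$$C_m(n)=4^{m-n}\binom nm(2\gamma-2\delta)_{n-m}.$$

**Corollary 2** The connection coefficients of two classical discrete systems satisfy an equation of order at most one exactly in the following cases:

1. $a\overline a\neq0$ and $\iota_\sigma+\iota_\pi\ge3$;
2. both systems are half-integral, and $\iota_\sigma=2$ or $\iota_\pi=2$;
3. $a=\overline a=0$ and $\iota_\sigma+\iota_\pi+\varepsilon\ge\varrho$.

*Proof:* If exactly one of $a,\overline a$ vanishes, then $\iota_\sigma+\iota_\pi\le2$, so $r\ge2$. The other cases are read off from Theorem 2. □

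The Hahn polynomials $h_n^{(\alpha,\beta)}(x,N)$ have $\sigma=x(N+\alpha-x)$ and $\pi=(x+\beta+1)(N-1-x)$. For their expansion in the $h_m^{(\gamma,\delta)}(x,N)$ we obtain

$$r=\chi(\gamma-\alpha\notin\mathbb N_0)+\chi(\delta-\beta\notin\mathbb N_0),$$

as in the Jacobi case. The first order cases include the one-parameter formulas of Gasper [5] and [9, Corollary 4].

The exception (b) also occurs for positive weights. For $N\in\mathbb N$, the expansion of $h_n^{(1/2,1/2)}(x,N)$ in the $h_m^{(-1/2,-1/2)}(x,N+1)$ has $\iota_\sigma=2$ and $\iota_\pi=0$. Its order is one, whereas [9, Theorem 3] gives an equation of order two.

## 6 Power and Factorial Representations

It remains to treat elementary systems. If both systems are elementary, the order is at most one by the binomial theorem and the Chu–Vandermonde identity. Otherwise we have

**Theorem 3** Let one system be classical and the other elementary. Then $r^{(m)}=r^{(n)}=2-\iota$, where $\iota$ is as follows.

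- In the continuous case let the elementary system be $(x-z)^n$. Then $\iota=1$ if the polynomial $\sigma$ of the classical system vanishes at $z$, and $\iota=0$ otherwise.
- In the discrete case $\iota=\iota_\sigma+\iota_\pi$, where an identically vanishing polynomial contributes no pairs.

*Proof:* By Lemma 2 we may assume that $L$ is elementary. In the continuous case we may take $L=(x-z)D$. Then $a=0$ in both cases, so $r^{(n)}=r^*$ by Lemma 3.

Since $P_{n+1}=(x-b_n)P_n$, the coefficient $C_m(n+1)$ is a rational combination of $C_{m-1}(n)$, $C_m(n)$ and $C_{m+1}(n)$. Hence $r^{(n)}\le r^{(m)}$, and Lemma 2 gives equality.

In the continuous case $\mathcal L=-(D+\psi)\circ(x-z)$. This raises the pole order at a zero $z'$ of $\overline\sigma$ by exactly $\overline s_{z'}-\chi(z'=z)$, and the degree by $\overline s_\infty$. The count in the proof of Theorem 1 gives $r^*=2-\iota$.

In the discrete case we may assume $\sigma=0$, after reflecting $x$. Then

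$$\mathcal L=-\Bigl(1-\frac{\overline\sigma(x)}{\overline\pi(x+\mu-1)}T^{-1}\Bigr)\circ\pi(x+\mu).$$

Only cosets of the second kind carry poles, and they contribute $\deg\overline\pi-\iota_\pi$ as in the proof of Theorem 2. Infinity contributes $2-\deg\overline\pi$. □

This decides, for each parameter value, the minimality of the equations in [9, Theorems 4–7].

## 7 Conclusion

The lowest order of a pure recurrence equation for $C_m(n)$ can be read off from the two differential or difference equations:

1. **Two classical continuous systems:** Theorem 1.
2. **Two classical discrete systems, not both half-integral:** Theorem 2(a).
3. **Two half-integral systems:** Theorem 2(b).
4. **A classical system and powers or factorials:** Theorem 3.

The idea of passing between operators in $x$ and operators in the degree comes from the theory of bispectral problems [4]. Counting a rank by singularities follows the pattern of index formulas for Mellin transforms of differential systems [8]. Neither theory is used in the proofs.

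Our results concern the order only. They do not classify which equations of order two or more have closed form solutions, such as the two-step Gegenbauer formula. Pairs consisting of one continuous and one discrete system, and the remaining families of the Askey scheme and its $q$-analogue [7], are not treated.
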